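\documentclass[prd,aps,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}

\begin{document}

\title{Sign of the $a_2(1320)$ contribution and all-resonance lower bounds for the $\eta\to\pi^0\gamma\gamma$ decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The small $\eta\to\pi^0\gamma\gamma$ rate measured by KLOE-2 was recently described with a destructive interference between the $a_2(1320)$ and the vector mesons. We study the decay at leading order in $1/N_c$, assuming Regge boundedness and keeping resonances of every mass, spin and parity. The helicity-two amplitude is then a sum of non-negative terms over the whole Dalitz plot, so any truncation bounds the diphoton spectrum from below. The $a_2$ is contained in this sum, and we prove that its interference is constructive. A second positive sum rule includes the helicity-zero amplitude and bounds the total width. With the $\rho$, $\omega$ and $\phi$ couplings from experiment, and those of the $b_1$ and $h_1$ from $b_1\to\pi\gamma$ and nonet symmetry, the spectrum at $m_{\gamma\gamma}^2=0$ is at least $4.2(6)$~eV/GeV$^2$, more than twice the value obtained with destructive interference. The width is at least $0.157(23)$~eV for any scalar dynamics, and at least $0.184(22)$~eV if the scalars interfere constructively, as they do in the linear sigma model. The latter value corresponds to ${\rm BR}\ge1.41(18)\times10^{-4}$, which is $1.7\sigma$ above the KLOE-2 result.
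\end{abstract}

\maketitle

\section{Introduction}

The decay $\eta\to\pi^0\gamma\gamma$ receives its first large contribution at $\mathcal O(p^6)$ in the chiral expansion, which makes it a direct probe of resonance dynamics~\cite{Gan}. Neither experiment nor theory has settled its rate.

The PDG quotes ${\rm BR}=2.55(22)\times10^{-4}$~\cite{PDG}, in line with the Crystal Ball and A2 measurements~\cite{CB,A2}. The KLOE-2 Collaboration finds instead $0.98(11_{\rm stat})(14_{\rm syst})\times10^{-4}$~\cite{KLOE}. The discrepancy has prompted explanations beyond the Standard Model~\cite{Balytskyi}, and the JEF experiment is expected to address it~\cite{Gan}.

Existing calculations add a few selected exchanges to vector meson dominance (VMD). Ametller \textit{et al.}~\cite{Ametller} estimated the $a_0(980)$ and $a_2(1320)$ terms but could not fix their signs. The same ambiguity affects the $f_2(1270)$ term in the analysis of $\gamma\gamma\to\pi^0\pi^0$ of Ref.~\cite{BGS}. Ko~\cite{Ko} included the $C$-odd axial-vector mesons. Unitarized and dispersive treatments of the $S$ wave give widths of $0.33(8)$~eV~\cite{Oset}, $0.291(22)$~eV~\cite{Danilkin} and $0.237^{+0.060}_{-0.043}$~eV~\cite{Lu}, while VMD with the linear sigma model (L$\sigma$M) gives $0.18$~eV~\cite{EGJR}. Escribano, Gonz\`alez-Sol\'is and Royo~\cite{EGR} added the $a_2$ to this last amplitude, taking its sign from a fit to the Belle $\gamma\gamma\to\pi^0\eta$ data~\cite{Belle}. They found a destructive interference and $\Gamma=0.154(22)$~eV. None of these works constrains the resonances that it omits.

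In this work we derive inequalities that hold for the entire resonance spectrum. There are three results.
\begin{enumerate}
\item Omitted resonances can only increase the helicity-two amplitude, at every point of the Dalitz plot. This gives the bound~\eqref{specbound} on the diphoton spectrum.
\item The residue of the $a_2$ pole has the sign opposite to that of Ref.~\cite{EGR}; see Eq.~\eqref{sign}.
\item Omitted resonances can reduce the helicity-zero amplitude, but only by increasing the helicity-two amplitude. This gives the bound~\eqref{widthbound} on the total width.
\end{enumerate}

The method builds on known ideas. At $m_{\gamma\gamma}^2=0$ our first sum rule is a transition version of the Baldin sum rule~\cite{Baldin,MS}, and the parity rule that enters the second is familiar from backward Compton scattering~\cite{BEF}. Large-$N_c$ positivity for massless pions and photons was studied in Refs.~\cite{AR,MPS}. The use of positivity to continue an amplitude to timelike momentum transfer is due to Martin~\cite{Martin}. To our knowledge, bounds on the physical decay and a proof of the sign have not been given before.

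Section~\ref{framework} states the assumptions and derives the three results. Section~\ref{results} evaluates the bounds and compares them with data and with earlier predictions. Section~\ref{summary} contains the conclusions.

\section{Theoretical framework}\label{framework}

\subsection{Amplitudes and assumptions}

Let $p$ be the momentum of the $\eta$, and let $q_i$ and $\epsilon_i$ be the photon momenta and polarizations. We use $s=m_{\gamma\gamma}^2$, $t=(p-q_2)^2$, $u=(p-q_1)^2$, and
\begin{equation}
\begin{aligned}
\Sigma&=m_\eta^2+m_\pi^2\ , & w&=t+u=\Sigma-s\ ,\\
\lambda&=w^2-4m_\eta^2m_\pi^2\ , & \kappa&=tu-m_\eta^2m_\pi^2\ .
\end{aligned}
\end{equation}
If $\theta$ is the pion-photon angle in the diphoton rest frame, then $(t-u)^2=\lambda\cos^2\theta$ and $\kappa=\frac14\lambda\sin^2\theta$.

In terms of the Lorentz structures of Refs.~\cite{EGJR,EGR},
\begin{equation}
\begin{aligned}
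\{a\}={}&(\epsilon_1\!\cdot\!\epsilon_2)(q_1\!\cdot\! q_2)-(\epsilon_1\!\cdot\! q_2)(\epsilon_2\!\cdot\! q_1)\ ,\\
\{b\}={}&(\epsilon_1\!\cdot\! q_2)(\epsilon_2\!\cdot\! p)(p\!\cdot\! q_1)+(\epsilon_2\!\cdot\! q_1)(\epsilon_1\!\cdot\! p)(p\!\cdot\! q_2)\\
&-(\epsilon_1\!\cdot\!\epsilon_2)(p\!\cdot\! q_1)(p\!\cdot\! q_2)-(\epsilon_1\!\cdot\! p)(\epsilon_2\!\cdot\! p)(q_1\!\cdot\! q_2)\ ,
\end{aligned}
\end{equation}
the general amplitude is
\begin{equation}\label{amp}
\mathcal A=-\tfrac12E\,\{a\}-F\left(\{b\}+\tfrac12m_\eta^2\{a\}\right)\ .
\end{equation}
The functions $E$ and $F$ are symmetric under $t\leftrightarrow u$ and free of kinematic singularities. In the diphoton rest frame $p_\perp^2=\kappa/s$. It follows that the second structure vanishes for total photon helicity zero, and the first for helicity two. Up to phases, the two helicity amplitudes are $sE/4$ and $\kappa F/4$. Writing $\langle f\rangle=\int ds\,dt\,f$ for the integral over the Dalitz plot, we have
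\begin{equation}\label{rate}
\Gamma=\mathcal N\left\langle\kappa^2|F|^2+s^2|E|^2\right\rangle\ ,\quad
\mathcal N=\frac1{4096\pi^3m_\eta^3}\ .
\end{equation}

For a $C$-odd meson $X$ of mass $m_X$ we define $G_X=g_{X\eta\gamma}g_{X\pi^0\gamma}$ and
\begin{equation}
K_X=\frac1{m_X^2-t}+\frac1{m_X^2-u}\ .
\end{equation}
The VMD amplitude of Refs.~\cite{EGJR,EGR} is then
\begin{equation}\label{VMD}
F=\sum_VG_VK_V\ ,\qquad E=\sum_VG_V\,(m_V^2K_V-2)\ .
\end{equation}

We make three assumptions.

(i) \textit{Narrow resonances.} The amplitude is meromorphic, with factorized residues and finitely many states below any given mass. The lightest $t$-channel state is the $\rho$. The lightest $s$-channel state of spin $J\ge2$ is the $a_2(1320)$.

(ii) \textit{Regge boundedness.} For fixed $0\le s\le0.2$~GeV$^2$, the helicity amplitudes are $o(|t-u|^2)$ on a sequence of growing circles that avoid the poles. This range of $s$ covers the decay region. The expected power is given by the $a_2$ trajectory and is about $0.5$--$0.7$, far below 2.

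(iii) \textit{Nonet signs.} $G_X\ge0$ for all $X$.

Meromorphy and factorization are the standard properties of large-$N_c$ QCD~\cite{tHooft,Witten}. Assumption (iii) follows in the same limit for $m_u=m_d$, as we now show. Quark annihilation is absent, so a $q\bar q$ state $X_q$ radiates only into the pseudoscalar $P_q$ of the same flavor. The coupling is $Q_q\gamma_X$, where $\gamma_X$ is real and common to $q=u,d$. Take $\pi^0=(P_u-P_d)/\sqrt2$ and $\eta=\cos\varphi\,(P_u+P_d)/\sqrt2-\sin\varphi\,P_s$. The isovector and isoscalar combinations of $X_u$ and $X_d$ have
\begin{equation}\label{nonet}
\begin{aligned}
I=1:&\quad g_{X\pi^0\gamma}=\tfrac16\gamma_X\ , & g_{X\eta\gamma}&=\tfrac12\gamma_X\cos\varphi\ ,\\
I=0:&\quad g_{X\pi^0\gamma}=\tfrac12\gamma_X\ , & g_{X\eta\gamma}&=\tfrac16\gamma_X\cos\varphi\ .
\end{aligned}
\end{equation}
In both cases $G_X=\gamma_X^2\cos\varphi/12\ge0$. For $s\bar s$ states and glueballs, $G_X$ vanishes at this order.

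The $\eta$--$\pi^0$ mass difference is itself a $1/N_c$ effect. As is customary in resonance calculations, we keep the physical masses. Everything in the rest of this section follows from (i)--(iii), with no expansion in masses or momenta.

\subsection{Exchange of resonances of arbitrary spin}

In the $t$ channel, $\gamma\pi^0\to\gamma\eta$, the helicity-conserving amplitude is proportional to $\kappa F$ and the helicity-flip amplitude to $sE$. At $t=m_X^2$ the cosine of the scattering angle is $z=1+2y$, where
\begin{equation}
y=\frac s{\sigma_X}\ ,\qquad\sigma_X=\frac{(m_X^2-m_\pi^2)(m_X^2-m_\eta^2)}{m_X^2}>0\ ,
\end{equation}
and $\kappa=-m_X^2\sigma_X(1+y)$. A state of spin $J\ge1$ contributes to the two amplitudes through the Wigner functions
\begin{equation}
d^J_{1,1}=(1+y)A_J(y)\ ,\qquad d^J_{1,-1}=-yB_J(y)\ .
\end{equation}
Here $A_J=P^{(0,2)}_{J-1}(z)$ and $B_J=P^{(2,0)}_{J-1}(z)$ are Jacobi polynomials,
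\begin{equation}\label{jacobi}
\begin{aligned}
A_J&=\sum_k\binom{J-1}k\binom{J+1}ky^k(1+y)^{J-1-k}\ ,\\
B_J&=\sum_k\binom{J-1}k\binom{J+1}{k+2}y^k(1+y)^{J-1-k}\ .
\end{aligned}
\end{equation}
Both have non-negative coefficients in $y$, and $A_J(0)=1$. The identity $d^J_{1,1}+d^J_{1,-1}=2P_J'(z)/[J(J+1)]$, with $P_J$ the Legendre polynomial, has a positive right-hand side for $z\ge1$. Therefore
\begin{equation}\label{ineq}
A_J\ge1\ ,\qquad0\le\frac{yB_J}{1+y}\le A_J\qquad(y\ge0)\ .
\end{equation}

Let $\Pi_X$ be the parity of $X$. Its couplings to the two photon helicities have a relative sign set by the naturality $\nu_X=\Pi_X(-1)^J$. Dividing out the kinematic factors, and fixing the phase convention by Eq.~\eqref{VMD}, we find the poles
\begin{equation}\label{poles}
F\simeq\frac{G_XA_J(y)}{m_X^2-t}\ ,\qquad E\simeq\frac{\nu_XG_Xm_X^2B_J(y)}{m_X^2-t}\ .
\end{equation}
The couplings are normalized so that $\Gamma(X\to P\gamma)=g_{XP\gamma}^2k^3/[4\pi(2J+1)]$, with $k$ the photon energy.

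Since $\kappa$ grows as $(t-u)^2$, assumption (ii) implies that $F\to0$ at fixed $s$. Cauchy's theorem then gives
\begin{equation}\label{sumrule}
F=\sum_XG_X\,A_J(s/\sigma_X)\,K_X\ ,
\end{equation}
with no subtraction. This is the complete helicity-two amplitude. Neither a contact term nor an $s$-channel exchange may be added to it.

On the Dalitz plot $s\ge0$ and $0<t,u<m_X^2$, so every term of Eq.~\eqref{sumrule} is non-negative. For any set $L$ of states,
\begin{equation}\label{pointwise}
F\ge\sum_{X\in L}G_XK_X\ .
\end{equation}
With $\Delta_X=2m_X^2-w$, the propagators obey
\begin{equation}
K_X=\frac{4\Delta_X}{\Delta_X^2-\lambda\cos^2\theta}\ge\frac4{\Delta_X}\left(1+\frac{\lambda\cos^2\theta}{\Delta_X^2}\right)\ .
\end{equation}
Moreover $\int dt\,\kappa^2=\lambda^{5/2}/30$, and $\cos^2\theta$ averages to $1/7$ with the weight $\kappa^2$. We drop $|E|^2$ in Eq.~\eqref{rate} and apply the Cauchy--Schwarz inequality to the $t$ integral. The first result follows:
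\begin{equation}\label{specbound}
\frac{d\Gamma}{ds}\ge\frac{\mathcal N\lambda^{5/2}}{30}
\left[\sum_{X\in L}\frac{4G_X}{\Delta_X}\left(1+\frac\lambda{7\Delta_X^2}\right)\right]^2\ .
\end{equation}

\subsection{Sign of the $a_2(1320)$ contribution}

The $a_2\gamma\gamma$ vertex of Ref.~\cite{EGR} is the photon energy-momentum tensor $\Theta^{\rho\sigma}$, which is conserved and traceless. Its contraction with the spin-two propagator and the meson momenta therefore reduces to $p_\rho p_\sigma\Theta^{\rho\sigma}=\{b\}+\frac12m_\eta^2\{a\}$. By Eq.~\eqref{amp}, the tensor amplitude of that work has $E=0$ and, in its notation and for zero width,
\begin{equation}\label{a2}
F=\frac r{m_{a_2}^2-s}\ ,\qquad r=-\frac{32e^2}{3F_\pi^2}\,g_{TPP}\,c_{T\gamma\gamma}\cos\varphi\ .
\end{equation}
The measured widths give $|r|\simeq0.227$~GeV$^{-2}$. Reference~\cite{EGR} takes $g_{TPP}\,c_{T\gamma\gamma}>0$, that is, $r<0$. Its total amplitude then violates Eq.~\eqref{pointwise} everywhere on the Dalitz plot.

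This alone does not fix the sign of $r$, because a negative pole term could be compensated at low energy by a positive background. We now exclude that possibility. Each term of Eq.~\eqref{sumrule} is regular at $s=m_{a_2}^2$, so the pole must come from the divergence of the series, as in resonance duality~\cite{DHS}. We have to show that positivity persists up to the pole, although (ii) is assumed only at small $s$.

Consider the line $t=u$, on which
\begin{equation}
K_X=\frac4{\Lambda_X+s}\ ,\qquad\Lambda_X=2m_X^2-\Sigma\ .
\end{equation}
Here $F$ is analytic in $s$ along $0\le s<m_{a_2}^2$. Indeed, $t$ and $u$ stay below $m_\rho^2$, and only states with $J\ge2$ produce $s$-channel poles in a helicity-two amplitude.

Choose $\Lambda>m_{a_2}^2$ and subtract from $F$ the finitely many terms of Eq.~\eqref{sumrule} with $\Lambda_X<\Lambda$. These terms are regular for $s\ge0$, so the difference $f(s)$ has the same residue at the $a_2$ pole as $F$. For $0\le s\le0.2$~GeV$^2$,
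\begin{equation}\label{tail}
\frac{f(s)}{1-s/\Lambda}=\sum_{\Lambda_X\ge\Lambda}\frac{4G_X}{\Lambda_X}\,
\frac{A_J(s/\sigma_X)}{(1-s/\Lambda)(1+s/\Lambda_X)}\ .
\end{equation}
The coefficient of $s^n$ in $[(1-s/\Lambda)(1+s/\Lambda_X)]^{-1}$ is
\begin{equation}
\Lambda^{-n}\sum_{k=0}^n\left(-\Lambda/\Lambda_X\right)^k\ge0\ ,
\end{equation}
because $\Lambda/\Lambda_X\le1$. Together with Eq.~\eqref{jacobi}, this shows that each term of Eq.~\eqref{tail} has non-negative Taylor coefficients. The double series can thus be rearranged into $\sum_nc_ns^n$, with $c_n\ge0$ and a nonzero radius of convergence.

Pringsheim's theorem~\cite{Titchmarsh} states that a power series with non-negative coefficients and finite radius of convergence $s_*$ is singular at $s=s_*$. The left-hand side of Eq.~\eqref{tail} is analytic along $[0,m_{a_2}^2)$, so the series converges and represents it on that whole interval. Hence $f\ge0$ there, and
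\begin{equation}\label{sign}
r=\lim_{s\uparrow m_{a_2}^2}(m_{a_2}^2-s)\,f(s)\ge0\ .
\end{equation}
Since $r\ne0$, the $a_2$ pole interferes constructively with the vector mesons in the decay. The argument concerns an on-shell residue and does not depend on the Lagrangian chosen for the tensor field.\footnote{The same sign is expected from tensor-meson dominance of the energy-momentum tensor~\cite{Renner}, which we have not assumed. Replacing $G_X$ by $g_{X\pi^0\gamma}^2$, the proof also fixes the sign of the $f_2(1270)$ residue left open in Ref.~\cite{BGS}.}

\subsection{Helicity-zero amplitude and total width}

By assumption (ii), $E$ needs one subtraction, which we make on the boundary $\kappa=0$ of the Dalitz plot. From $(m_X^2-t)(m_X^2-u)=m_X^2(s+\sigma_X)+\kappa$ one finds
\begin{equation}
m_X^2K_X-2=e_X(s)-\frac{\kappa K_X}{s+\sigma_X}\ ,
\end{equation}
where
\begin{equation}
e_X(s)=\frac{w-2m_\eta^2m_\pi^2/m_X^2}{s+\sigma_X}\ .
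\end{equation}
In the decay region $w\ge2m_\eta m_\pi$ and $s+\sigma_X\ge m_X^2-\Sigma$, so
\begin{equation}\label{ebound}
0\le e_X\le\frac w{m_X^2-\Sigma}\ .
\end{equation}
Cauchy's theorem applied to $(E-E|_{\kappa=0})/\kappa$ gives
\begin{equation}\label{Esub}
sE=sE|_{\kappa=0}-\kappa\sum_X\nu_XG_X\frac{yB_J(y)}{1+y}K_X\ .
\end{equation}

The subtraction function has crossed-channel poles at $s=-\sigma_X$. There $y=-1$ and $\nu_XB_J(-1)=-\Pi_X$. We separate these poles by writing
\begin{equation}\label{ES}
E|_{\kappa=0}=E_S(s)-\sum_X\Pi_XG_Xe_X(s)\ .
\end{equation}
The sum converges because Eq.~\eqref{sumrule} implies $\sum_XG_X/m_X^2<\infty$. For vector mesons, Eqs.~\eqref{Esub} and \eqref{ES} reproduce Eq.~\eqref{VMD}. For axial-vector mesons they give the same expression for $E$ with the opposite sign.

Equation~\eqref{ES} defines $E_S$. Its only singularities are those of the helicity-zero $\gamma\gamma$ channel, and for $m_\pi\to0$ it inherits the Adler zero at $s=m_\eta^2$~\cite{Lu}. It is the part of the amplitude that Refs.~\cite{EGJR,EGR} describe with the L$\sigma$M, and it also contains any helicity-zero coupling of the tensor mesons. We leave it arbitrary, and denote by $\Gamma_S=\mathcal N\langle s^2|E_S|^2\rangle$ the width that it would give alone.

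The resonance terms in $E$ take either sign. To bound the width, we project the pair $(\kappa F,sE)$ on a direction $(\psi_2,\psi_0)$ along which every resonance contributes positively. A suitable choice is
\begin{equation}
\psi_0=sw^2\ ,\qquad\psi_2=\psi_0+c\,\kappa\lambda\ ,
\end{equation}
with $c=14$~GeV$^{-2}$. Equations~\eqref{sumrule}, \eqref{Esub} and \eqref{ES} give
\begin{equation}\label{projection}
\langle\psi_2\kappa F+\psi_0sE\rangle=\langle\psi_0sE_S\rangle+\sum_XG_XT_X\ ,
\end{equation}
where
\begin{equation}\label{TX}
\begin{aligned}
T_X={}&\left\langle\psi_0\kappa K_X\left[A_J-\nu_X\frac{yB_J}{1+y}\right]\right\rangle\\
&+c\langle\kappa^2\lambda A_JK_X\rangle-\Pi_X\langle\psi_0se_X\rangle\ .
\end{aligned}
\end{equation}
The first line is non-negative by Eq.~\eqref{ineq}. In the second we use $A_J\ge1$, $K_X\ge2/m_X^2$ and Eq.~\eqref{ebound}. For every spin and parity,
\begin{equation}\label{Tbound}
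T_X\ge\frac{2c\langle\kappa^2\lambda\rangle}{m_X^2}-\frac{\langle s^2w^3\rangle}{m_X^2-\Sigma}\ .
\end{equation}

The phase-space integrals are elementary. For $j=0,1,2$,
\begin{equation}\label{moments}
\langle\kappa^jg(w)\rangle=\beta_j\int_{2m_\eta m_\pi}^\Sigma dw\,\lambda^{j+1/2}g(w)\ ,
\end{equation}
with $\beta_j=1,\frac16,\frac1{30}$. An extra factor $\cos^2\theta$ gives $1/(2j+3)$. Polynomials $g$ reduce to $\int dw\,w\lambda^{k/2}=\delta^{k+2}/(k+2)$, where $\delta=m_\eta^2-m_\pi^2$, and to $I_k=\int dw\,\lambda^{k/2}$, which satisfies
\begin{equation}\label{recurrence}
I_k=\frac{\Sigma\,\delta^k-4k\,m_\eta^2m_\pi^2I_{k-2}}{k+1}\ ,\quad I_{-1}=\ln\frac{m_\eta}{m_\pi}\ .
\end{equation}
We use $m_\eta=547.862$~MeV and $m_\pi=134.977$~MeV. In GeV units, the two numerators in Eq.~\eqref{Tbound} are $3.99\times10^{-6}$ and $1.77\times10^{-6}$, and $\Sigma=0.318$. Thus $T_X>0$ for $m_X>0.76$~GeV, which covers the whole spectrum.

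We may now drop any states from Eq.~\eqref{projection} and apply the Cauchy--Schwarz inequality. With $Z=\langle\psi_2^2+\psi_0^2\rangle$ and $\ell_X=T_X\sqrt{\mathcal N/Z}>0$, the third result is
\begin{equation}\label{widthbound}
\sqrt\Gamma\ge\sum_{X\in L}G_X\ell_X+\ell_S\ ,
\end{equation}
where $\ell_S=\sqrt{\mathcal N/Z}\,\langle\psi_0s\,{\rm Re}\,E_S\rangle$. The integrals $\langle\psi_0^2\rangle=3.956\times10^{-7}$, $\langle\psi_0\kappa\lambda\rangle=2.711\times10^{-8}$ and $\langle\kappa^2\lambda^2\rangle=9.136\times10^{-9}$ give $Z=3.341\times10^{-6}$. The scalar term is then limited by
\begin{equation}\label{lS}
|\ell_S|\le\sqrt{\langle\psi_0^2\rangle\Gamma_S/Z}=0.344\sqrt{\Gamma_S}\ .
\end{equation}

\section{Results and discussion}\label{results}

\begin{table}[t]
\centering
\begin{tabular}{|lccc|}
\hline
$W$ & $\langle W\rangle$ & $\bar w$ & $v$\\
\hline
$\kappa^2$ & $2.362\times10^{-6}$ & 0.2855 & 0.0094\\
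$\kappa^2\lambda$ & $1.426\times10^{-7}$ & 0.2923 & 0.0097\\
$\kappa sw^2$ & $5.966\times10^{-7}$ & 0.2573 & 0.0102\\
$s^2w^2$ & $8.096\times10^{-6}$ & 0.2181 & 0.0103\\
\hline
\end{tabular}
\caption{Integral of each weight $W$, with the corresponding mean $\bar w$ and variance $v$ of $2t$, from Eqs.~\eqref{moments} and \eqref{recurrence}. All entries are in GeV units.}
\label{tabmoments}
\end{table}

\begin{table}[t]
\centering
\begin{tabular}{|lcccc|}
\hline
$X$ & $m_X$ & $G_X$ & $\bar K_X$ & $\ell_X$\\
 & (GeV) & (GeV$^{-2}$) & (GeV$^{-2}$) & (eV$^{1/2}$GeV$^2$)\\
\hline
$\rho^0$ & 0.7753 & 0.1056(106) & 4.413 & 1.82\\
$\omega$ & 0.7827 & 0.0966(45) & 4.302 & 1.78\\
$\phi$ & 1.0195 & 0.0086(2) & 2.237 & 0.93\\
$b_1$ & 1.2295 & 0.089(23) & 1.463 & 0.30\\
$h_1$ & 1.166 & 0.089(23) & 1.646 & 0.34\\
\hline
\end{tabular}
\caption{Input states. $\bar K_X$ is the average of $K_X$ with weight $\kappa^2$, and $\ell_X$ is the coefficient in Eq.~\eqref{widthbound}.}
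\label{tabinput}
\end{table}

We evaluate the bounds with the five lightest states. The vector couplings are those of Ref.~\cite{EGR}. For the axial-vector mesons, $\Gamma(b_1^+\to\pi^+\gamma)=230(60)$~keV~\cite{PDG} and isospin give $g_{b_1\pi^0\gamma}^2=0.039(10)$~GeV$^{-2}$. Equation~\eqref{nonet} with $\varphi=40^\circ$ then gives
\begin{equation}
G_{b_1}=G_{h_1}=3g_{b_1\pi^0\gamma}^2\cos\varphi=0.089(23)\ {\rm GeV}^{-2}\ .
\end{equation}
We treat these two errors as fully correlated.\footnote{BESIII has recently extracted $\Gamma(b_1^0\to\eta\gamma)$ from $J/\psi\to\gamma\eta\pi^0$~\cite{BESIII}. We have not used this measurement. The coefficients in Table~\ref{tabinput} do not depend on the couplings, so other values of $G_X$ can be inserted directly.}

For spin one, Eq.~\eqref{TX} becomes $T_X=\langle\psi_2\kappa K_X\rangle-\Pi_X\langle s^2w^2(m_X^2K_X-2)\rangle$. Only weighted averages of $K_X$ are needed. Expanding about the mean value of $t$ gives
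\begin{equation}
\frac{\langle WK_X\rangle}{\langle W\rangle}\simeq\frac4{2m_X^2-\bar w}\left[1+\frac v{(2m_X^2-\bar w)^2}\right]\ ,
\end{equation}
with the moments of Table~\ref{tabmoments}. Higher moments contribute a relative amount of about $10^{-3}$ or less. Table~\ref{tabinput} lists the resulting coefficients. From Eq.~\eqref{pointwise}, the helicity-two width obeys $\Gamma_2\ge\mathcal N\langle\kappa^2\rangle(\sum_{X\in L}G_X\bar K_X)^2$.

As a check of the normalization, the same type of expansion gives a VMD width of $0.092+0.074=0.166$~eV, the two terms being helicity two and zero. It gives $0.0020$~eV for the $a_2$ pole alone, and $0.027$~eV for the magnitude of the vector-tensor interference. Reference~\cite{EGR} obtains $0.1661$, $0.0020$ and $0.0270$~eV.

\begin{table*}[t]
\centering
\begin{tabular}{|l|ccc|c|}
\hline
 & \multicolumn{3}{c|}{Lower bound from the states} & Amplitude\\
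 & $\rho,\omega,\phi$ & $\rho,\omega,\phi,b_1$ & $\rho,\omega,\phi,b_1,h_1$ & of Ref.~\cite{EGR}\\
\hline
$d\Gamma/ds$ at $s=0$ (eV/GeV$^2$) & 2.5(3) & 3.2(4) & 4.2(6) & 1.8\\
$d\Gamma/ds$ at $s=0.0055$~GeV$^2$ (eV/GeV$^2$) & 2.2(2) & 2.9(3) & 3.7(5) & 1.6\\
Helicity-two width $\Gamma_2$ (eV) & 0.092(10) & 0.120(14) & 0.157(23) & 0.067\\
Total width for $\ell_S\ge0$ (eV) & 0.139(16) & 0.159(18) & 0.184(22) & 0.154\\
\hline
\end{tabular}
\caption{Lower bounds, valid in the presence of any further resonances that satisfy (i)--(iii). The first three rows hold for any helicity-zero amplitude. The errors come from the input couplings and do not include $1/N_c$ corrections.}
\label{tabbounds}
\end{table*}

Table~\ref{tabbounds} contains our numerical results. The sharpest statement concerns $s=0$, where only helicity two contributes. There the spectrum of Ref.~\cite{EGR} lies $26\%$ below the minimum set by its own vector couplings. The errors of these couplings cannot remove the violation, since they enter both sides. Including the axial-vector mesons raises the minimum to $4.2(6)$~eV/GeV$^2$. The helicity-two width alone is then at least $0.157(23)$~eV, which bounds the total width for any scalar dynamics.

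For the L$\sigma$M amplitude, Ref.~\cite{EGR} finds $\Gamma_S=0.0005$~eV and a vector-scalar interference of $+0.0121$~eV. The latter nearly saturates its maximum, $2\sqrt{0.074\times0.0005}$~eV. Thus $sE_S$ is almost parallel to the helicity-zero VMD amplitude, whose normalized overlap with $\psi_0$ is $0.99$, and so $\ell_S>0$. For any scalar amplitude with this sign,
\begin{equation}\label{final}
\Gamma(\eta\to\pi^0\gamma\gamma)\ge0.184(22)\ {\rm eV}\ .
\end{equation}
With $\Gamma_\eta=1.31(5)$~keV~\cite{PDG}, this is ${\rm BR}\ge1.41(18)\times10^{-4}$. By Eq.~\eqref{lS}, a scalar amplitude of the same size with the least favorable sign and shape would lower the bound only to $0.178$~eV.

The bound is close to optimal for these inputs. The five states alone, with $E_S=0$, satisfy all our sum rules and give $0.157+0.035=0.192$~eV. No other choice of $\psi_0$ and $\psi_2$ could therefore raise Eq.~\eqref{final} by more than $5\%$.

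Equation~\eqref{sign} can also be applied within the model of Ref.~\cite{EGR}. Reversing the interference changes its width to
\begin{equation}
0.1538+2\times0.0270=0.208\ {\rm eV}\ ,
\end{equation}
or ${\rm BR}=1.59\times10^{-4}$, an increase of $35\%$. This is a model value, in which the $a_2$ pole stands in for all terms of Eq.~\eqref{sumrule} beyond VMD. We have not repeated the fit to the Belle data. In that fit the sign enters only through the interference of Eq.~\eqref{a2} with the vector poles in $F$. This term adds to a helicity-zero cross section whose shape under the peak must be modeled, so the fitted sign is conditional on the model. Equation~\eqref{sign} predicts that the helicity-two interference is constructive below the peak and destructive above it.

The KLOE-2 branching ratio lies $1.7\sigma$ below Eq.~\eqref{final}. Its first bin, centered at $s=0.0055$~GeV$^2$, is $1.96(37)$~eV/GeV$^2$ with a further $46\%$ systematic error~\cite{KLOE}. This is $1.6\sigma$ below the five-state bound. The measurement is therefore not excluded, but tensor exchange cannot account for its low central value. The A2 width and those predicted in Refs.~\cite{Oset,Danilkin,Lu} satisfy Eq.~\eqref{final}.

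Positivity gives no absolute upper limit, but it shows what the PDG value would require. Let $R\ge0$ be the contribution to $F$ of the omitted states, which have $m_X\ge1.4$~GeV. By Eqs.~\eqref{ineq} and \eqref{ebound}, they change $sE$ by at most $(\kappa+0.6\,sw)R$. The five states and the L$\sigma$M amplitude together give at most $0.157+(\sqrt{0.035}+\sqrt{0.0005})^2=0.201$~eV. Using $\langle\kappa sw\rangle=\langle\kappa^2\rangle$, the triangle inequality yields
\begin{equation}
\sqrt{\Gamma/{\rm eV}}\le0.45+0.71\,R_{\max}\ {\rm GeV}^4
\end{equation}
for central couplings, where $R_{\max}$ is the maximum of $R$ on the Dalitz plot. A width of $0.33$~eV thus needs either a larger scalar amplitude or $R_{\max}\gtrsim0.18$~GeV$^{-4}$. The latter is about two thirds of the $b_1$ and $h_1$ contributions combined.

We next consider corrections to assumption (iii). The inequalities use nonet symmetry only through signs, which makes them stable. For a non-strange state write $g_{X\eta\gamma}=n_Xg_{X\pi^0\gamma}+\varepsilon_X$, where $n_X>0$ is the ratio given by Eq.~\eqref{nonet}. Completing the square gives $G_X\ge-\varepsilon_X^2/(4n_X)$. Since $G_X$ enters our sums with positive weights, these states can violate the bounds only at second order in the symmetry breaking. The $s\bar s$ states contribute at first order in OZI violation. The lightest of them, the $\phi$, is kept explicitly and supplies $2\%$ of the VMD value of $F$. The last two columns of bounds in Table~\ref{tabbounds} also use the magnitudes in Eq.~\eqref{nonet}. For the vector mesons, the corresponding relation $G_\rho=G_\omega$ holds to $10\%$.

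Meson loops lie outside assumption (i). The $\mathcal O(p^4)$ pion and kaon loops depend only on $s$ and have helicity zero~\cite{Ametller,Danilkin}, so they can be included in $E_S$. We have not bounded the higher-order loop corrections to $F$, which are suppressed by $1/N_c$.

Finally, the same product $g_{TPP}\,c_{T\gamma\gamma}$ governs $\eta'\to\pi^0\gamma\gamma$. The percent-level interference found for that decay in Ref.~\cite{EGR} therefore changes sign as well. Our rate bounds do not extend to the $\eta'$, because the $\rho$ and $\omega$ poles lie inside its Dalitz plot.

\section{Summary and conclusions}\label{summary}

We have analyzed $\eta\to\pi^0\gamma\gamma$ with the full resonance spectrum, assuming narrow resonances, Regge boundedness and the coupling signs of large-$N_c$ QCD. The helicity-two amplitude is given by the positive sum rule~\eqref{sumrule}, and VMD is its minimum. The $a_2(1320)$ pole is generated by the tail of this sum and has a positive residue. The destructive interference of Ref.~\cite{EGR} is incompatible with these assumptions.

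The five lightest states imply $d\Gamma/dm_{\gamma\gamma}^2\ge4.2(6)$~eV/GeV$^2$ at $m_{\gamma\gamma}^2=0$ and $\Gamma\ge0.157(23)$~eV, for any scalar dynamics. For constructive scalar interference the bound becomes $\Gamma\ge0.184(22)$~eV. Including further resonances can only raise these limits.

The most direct test is a measurement of the spectrum at small diphoton mass, as planned at JEF. An intercept significantly below the VMD value of $2.5(3)$~eV/GeV$^2$ could not be explained by any set of additional resonances obeying our assumptions.

\end{document}
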